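\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calt}{c^{\mathrm{Alt}}}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Infinite alternative ECH capacities of cotangent bundles and K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Many symplectic four-manifolds contain, for every compatible almost complex structure, a holomorphic curve of bounded area through every point. Hutchings' alternative ECH capacities measure the best such bounds, and they have so far been shown to be infinite only for certain irrational symplectic forms. We prove that they are infinite for the disk cotangent bundle of every closed orientable surface of genus at least two. This answers a question of Beiner. The proof uses an arbitrarily weak magnetic field to deform the almost complex structure, while the symplectic form and the geodesic flow stay fixed. The same method shows that the capacities of a closed K\"ahler surface, or of the Weinstein domain of a smooth affine surface, are finite if and only if the geometric genus is zero.
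\end{abstract}

\section{Introduction}

This paper concerns the existence of holomorphic curves through a prescribed point of a symplectic four-manifold. Such curves, when their area is bounded independently of the almost complex structure, obstruct symplectic embeddings and produce periodic orbits. Our main example is the cotangent bundle of a closed hyperbolic surface. We begin with the results that lead to our question.

Hutchings \cite{hutchings} defined the alternative ECH capacity $\calt_k(X)$ as, roughly, the least area that suffices to pass a $J$-holomorphic curve through $k$ points of $X$, whatever the points and the compatible structure $J$ may be. The curve can have any genus and any number of ends, and no enumerative invariant has to detect it. For a Liouville domain, $\calt_k$ is at most the $k$-th ECH capacity. Beiner obtained the following results on the finiteness of the two sequences.

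\begin{teo} {\bf (\cite{beiner1}; Thms C and D, \cite{beiner2})} \label{t-beiner}
\begin{itemize}
\item[a)] The disk cotangent bundle of a closed orientable surface of genus at least two has infinite ECH capacities.
\item[b)] A closed symplectic four-manifold containing a Zehnder torus hypersurface has infinite alternative ECH capacities.
\item[c)] A closed symplectic four-manifold with $b_2^+=1$ has finite alternative ECH capacities.
\end{itemize}
\end{teo}

The hypersurface in b) is a three-torus whose characteristic flow is linear and has no closed orbits. It cannot occur if the symplectic form is exact or rational. Part a) says that certain counts of curves vanish, which does not prevent the curves from existing. Beiner therefore asked whether the alternative capacities of these cotangent bundles are infinite too \cite[Question 4.15]{beiner1}.

On the same manifolds, Niche found a way to make another invariant infinite, namely the relative capacity $c_{BPS}$ of Biran, Polterovich and Salamon \cite{bps}. Let $\pi:T^*M\to M$ be the cotangent bundle of a closed Riemannian surface, $\omega_0$ its canonical symplectic form and $U_R$ the disk bundle of radius $R$.

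\begin{teo} {\bf (Prop. 1 and Cor. 3, \cite{niche})} \label{t-niche}
Let $M$ be a closed oriented hyperbolic surface with area form $\sigma$, and fix a non-trivial free homotopy class of loops. The capacity $c_{BPS}$ of the pair $(U_R,M)$ in this class is finite for $\omega_0$, but it is infinite for $\omega_0+\epsilon\,\pi^*\sigma$ for arbitrarily small $\epsilon>0$.
\end{teo}

The idea of \cite{niche} is that a weak magnetic field acts very differently at high and at low energy. Far from the zero section it is negligible, and the closed geodesics survive. Close to the zero section it dominates, and it destroys the orbits that kept the capacity finite. The same magnetic form appears in our argument, which concerns holomorphic curves. Negative curvature allows us to replace $\pi^*\sigma$ by a cohomologous form $\eta$ that decays at infinity and vanishes on the complex lines of a natural almost complex structure. The decay forces the magnetic flux $\int\eta$ through any punctured curve to lie in $2\pi\Z$. We then deform the almost complex structure so that a curve of bounded energy through a chosen point would have a small positive flux. Hence there is no such curve.

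We now state our results. All manifolds in the statements are connected.

\begin{teo} \label{t-main}
Let $M$ be a closed Riemannian surface and $R>0$. If $M$ is orientable of genus at least two, then
\[
\calt_k(U_R,\omega_0)=+\infty \qquad \text{for all } k\geq 1 .
\]
For every other closed surface, all these capacities are finite.
\end{teo}

To our knowledge, these are the first Liouville domains shown to have infinite alternative ECH capacities. In particular, the Weyl law $(\calt_k)^2/k\to 4\,\mathrm{vol}$, proved in \cite{hutchings} for domains in $\R^4$, does not extend to all Weinstein domains. The Lagrangian neighbourhood theorem and monotonicity give

\begin{cor}
If a symplectic four-manifold $W$ contains a closed orientable embedded Lagrangian surface of genus at least two, then $\calt_k(W)=+\infty$ for all $k\geq1$.
\end{cor}

The deformation is local, so it applies whenever a substitute for the magnetic form is available. A real two-form $\eta$ is called {\it $J$-anti-invariant} if $\eta(J\cdot,J\cdot)=-\eta$.

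\begin{teo} \label{t-closed}
Let $(W,\omega)$ be a closed symplectic four-manifold. If some compatible almost complex structure admits a non-zero closed anti-invariant form, then $\calt_k(W,\omega)=+\infty$ for all $k\geq 1$. Consequently, for each $k\geq1$, a closed K\"ahler surface has finite $\calt_k$ if and only if $b_2^+=1$.
\end{teo}

This covers the standard four-torus, projective K3 surfaces and products of two surfaces of positive genus. The symplectic form may be integral, in which case Theorem \ref{t-beiner} b) does not apply.

Next, let $Z\subset\C P^N$ be a smooth projective surface, not contained in the hyperplane at infinity, and let $V=Z\cap\C^N$. Every smooth affine surface is isomorphic to one of this form. A large sublevel set $X_V$ of the function $\log(1+|z|^2)$ on $V$ is a Weinstein domain; see \cite[Section 4b]{seidel}.

\begin{teo} \label{t-affine}
For each $k\geq1$, the capacity $\calt_k(X_V)$ is finite if and only if $Z$ has no non-zero holomorphic two-form.
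\end{teo}

For instance, the Milnor fibre $\{x^d+y^d+z^d=1\}$ has finite capacities exactly when $d\leq3$.

Our last statement shows that Theorem \ref{t-main} depends on the whole of the base: it fails once a single fibre is removed.

\begin{prop} \label{p-fibre}
For every closed Riemannian surface $M$, every $q\in M$ and all $k$ and $R$, the capacity $\calt_k(U_R\setminus T_q^*M)$ is finite.
\end{prop}

{\bf Remark} It is an open problem whether $U_R$ has finite Hofer--Zehnder capacity when $M$ is orientable of genus at least two; see Bimmermann's contribution to \cite{problems}. We do not decide this. Theorem \ref{t-main} shows that the usual source of such bounds, curves of bounded area through a point for every $J$, is absent. We also do not decide the other parts of \cite[Question 4.15]{beiner1}, which concern Liouville domains with disconnected boundary. \\

Several earlier ideas enter the proofs. Lee \cite{lee} and Lee and Parker \cite{leeparker} used a holomorphic two-form to deform the complex structure of a K\"ahler surface and localize its Gromov--Witten invariants to a canonical divisor. Their argument rests on a closed form $\eta$ with $\eta\wedge\omega=0$ that has a fixed sign on the new complex lines. It cannot be used as it stands for $\calt_k$, which is defined by structures compatible with $\omega$. For these, the Hermitian part of $\eta$ has trace zero, so it is indefinite wherever it is non-zero. We overcome this with an exact correction whose positive part is concentrated at the marked point, in the spirit of Demailly's concentration of mass \cite{demailly1}. The description of almost complex structures by two-forms is classical; see \cite{donaldson2}. On $T^*M$, our form $\eta$ is an analogue of one of the K\"ahler forms of the hyperk\"ahler metric defined near the zero section \cite{donaldson1}.

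Section \ref{tools} collects the background: the capacities in section \ref{capacities}, anti-invariant forms and an area estimate in section \ref{forms}, and the geometry of $T^*M$ in section \ref{frames}. Section \ref{proofs} contains the proofs. We construct $\eta$ in section \ref{construct}, compute its flux in section \ref{flux} and deform the almost complex structure in section \ref{deform}. Theorem \ref{t-main} is proved in section \ref{proof-main}, Theorems \ref{t-closed} and \ref{t-affine} in section \ref{proof-kahler}, and Proposition \ref{p-fibre} in section \ref{proof-fibre}.

\section{Tools} \label{tools}

We recall the definition of the capacities from \cite{hutchings}, prove two standard lemmas in the form in which we need them, and fix notation on the cotangent bundle.

\subsection{Alternative ECH capacities} \label{capacities}

Let $(X,\omega=d\lambda)$ be a four-dimensional Liouville domain. Assume that the contact form $\lambda|_Y$ on $Y=\partial X$ is nondegenerate, and let $\widehat X=X\cup([0,\infty)\times Y)$ be the completion, with $\omega=d(e^s\lambda|_Y)$ on the end. We call an $\omega$-compatible almost complex structure $J$ on $\widehat X$ {\it admissible} if, on the end, it is independent of $s$, sends $\partial_s$ to the Reeb vector field and preserves the contact planes.

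A {\it $J$-curve} is a $J$-holomorphic map $u:S\to\widehat X$ such that:
\begin{itemize}
\item[a)] $S$ is a closed Riemann surface, possibly disconnected, with finitely many punctures;
\item[b)] $u$ is non-constant on each component of $S$;
\item[c)] at each puncture $s\circ u\to+\infty$, and the projections to $Y$ of the images of small circles about the puncture converge in $C^1$ to a closed Reeb orbit.
\end{itemize}
Its {\it energy} $E(u)$ is the sum of the periods of these orbits. A $J$-curve is proper. Since $d(\lambda|_Y)$ is non-negative on complex lines in the end, Stokes' theorem gives
\begin{equation} \label{e-energy}
\int_{u^{-1}(X)}u^*\omega\leq E(u).
\end{equation}
If $(X,\omega)$ is closed instead, every compatible $J$ is admissible, there are no punctures, and $E(u)=\int u^*\omega$. In both cases
\[
\calt_k(X,\omega)=\sup_{J,\;x_1,\dots,x_k}\ \inf\{E(u): u \text{ is a $J$-curve through } x_1,\dots,x_k\},
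\]
where $J$ is admissible, the $x_i\in X$ are distinct, and $\inf\emptyset=+\infty$.

Hutchings extends $\calt_k$ to all symplectic four-manifolds by taking a supremum over embedded manifolds of these two kinds. He proves that $\calt_k$ is monotone under symplectic embeddings, that $\calt_k(X,a\omega)=a\,\calt_k(X,\omega)$ for $a>0$, and that $\calt_1\leq\calt_2\leq\cdots$. To show that all the capacities are infinite, it is therefore enough to treat $k=1$.

\subsection{Anti-invariant forms and areas of curves} \label{forms}

Let $(W,\omega)$ be a symplectic four-manifold. The formula $a\wedge b=\langle a,b\rangle\,\omega^2$ defines a symmetric bilinear form on two-forms. Let $J_0$ be a compatible almost complex structure. A $J_0$-anti-invariant form $\eta$ is the real part of the $(2,0)$-form $\eta+i\zeta$, where $\zeta=-\eta(J_0\cdot,\cdot)$. Hence $\eta$ vanishes on $J_0$-complex lines, and
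\[
\langle\eta,\omega\rangle=\langle\zeta,\omega\rangle=\langle\eta,\zeta\rangle=0,\qquad \langle\eta,\eta\rangle=\langle\zeta,\zeta\rangle .
\]
The last number is positive wherever $\eta\neq0$.

\begin{lemma} \label{l-linear}
Let $\xi$ be a two-form with compact support in $\{\eta\neq0\}$ and with $\xi\wedge\omega=0$. For small $t$ there is a smooth family of $\omega$-compatible structures $J_t$, starting at $J_0$ and equal to $J_0$ off the support of $\xi$, such that $\eta_t=\eta+t\xi$ is $J_t$-anti-invariant.
\end{lemma}

{\bf Proof} On $\{\eta\neq0\}$ and for small $t$, put
\[
\zeta_t'=\zeta-\frac{\langle\zeta,\eta_t\rangle}{\langle\eta_t,\eta_t\rangle}\,\eta_t,\qquad
\Omega_t=\eta_t+i\left(\frac{\langle\eta_t,\eta_t\rangle}{\langle\zeta_t',\zeta_t'\rangle}\right)^{1/2}\zeta_t' .
\]
Then $\Omega_t\wedge\Omega_t=0$ and $\Omega_t\wedge\overline{\Omega}_t\neq0$. So $\Omega_t$ is decomposable, and its kernel is the $(0,1)$-tangent space of an almost complex structure $J_t$, for which $\Omega_t$ has type $(2,0)$. Where $t\xi=0$ we have $\Omega_t=\eta+i\zeta$ and $J_t=J_0$, so $J_t$ extends by $J_0$ to all of $W$. Since $\omega\wedge\Omega_t=0$, the real form $\omega$ has type $(1,1)$ for $J_t$. For small $t$ it also tames $J_t$, by continuity. $\square$ \\

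The second lemma is the usual monotonicity estimate. We include the proof to make clear that no bound on the derivatives of $J$ is involved. Let $B_r\subset\R^4$ be the open ball of radius $r$ about the origin, with the standard symplectic form $\omega$.

\begin{lemma} \label{l-area}
Let $J$ be an almost complex structure on $B_{r_0}$ such that, on each complex line, $\omega$ is at least half the Euclidean area form. Let $u:S\to B_{r_0}$ be a proper $J$-holomorphic map from a Riemann surface without boundary. Assume that $u$ is non-constant on each component and passes through the origin. Then
\[
a(r):=\int_{u^{-1}(\overline B_r)}u^*\omega\ \geq\ \frac{r^2}{2}\qquad\text{for } 0<r<r_0 .
\]
\end{lemma}

{\bf Proof} The function $a$ is positive and non-decreasing. For a regular value $r$ of $|u|$, let $\ell(r)$ be the total Euclidean length of the loops obtained by restricting $u$ to $u^{-1}(\partial B_r)$. A loop of length $\ell$ in $\R^4$ encloses symplectic area at most $\ell^2/4\pi$, so $a(r)\leq\ell(r)^2/4\pi$. By the coarea formula, $a'(r)\geq\ell(r)/2$ almost everywhere. Thus $(\sqrt a)'\geq\sqrt\pi/2$ almost everywhere. As $\sqrt a$ is non-decreasing, $a(r)\geq\pi r^2/4\geq r^2/2$. $\square$

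\subsection{The cotangent bundle of a hyperbolic surface} \label{frames}

Let $M$ be a closed oriented surface of curvature $-1$, with area form $\sigma$. The unit cotangent bundle $S^*M$ has a canonical coframe $\alpha,\beta,\psi$. Here $\alpha$ is the Liouville form, $\beta$ is its rotation by a right angle, and $\psi$ is the Levi-Civita connection form, which has integral $2\pi$ over a fibre. The structure equations are
\begin{equation} \label{e-structure}
d\alpha=\psi\wedge\beta,\qquad d\beta=\alpha\wedge\psi,\qquad d\psi=\alpha\wedge\beta=\pi^*\sigma .
\end{equation}
The Reeb flow of $\alpha$ is the geodesic flow. Its closed orbits are hyperbolic, hence nondegenerate.

Let $\rho$ be the norm on the fibres. We identify the complement of the zero section with $(0,\infty)\times S^*M$, so that
\[
\omega_0=d(\rho\alpha)=d\rho\wedge\alpha+\rho\,\psi\wedge\beta .
\]
With $\rho=e^s$, the manifold $T^*M$ is the completion of $U_1=\{\rho\leq1\}$.

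To check smoothness along the zero section, we use a local oriented orthonormal coframe $e^1,e^2$ on $M$. Write a covector as $p=p_1e^1+p_2e^2$, and let $Dp_1,Dp_2$ be the components of its covariant differential. The forms $e^1,e^2,Dp_1,Dp_2$ are a smooth local coframe on $T^*M$. The pairs $(\alpha,\beta)$ and $(d\rho,\rho\psi)$ are obtained from $(e^1,e^2)$ and $(Dp_1,Dp_2)$ by one and the same rotation. In particular, the form $\rho^2\psi=p_1Dp_2-p_2Dp_1$ is smooth on all of $T^*M$.

\section{Proofs of the main results} \label{proofs}

We first outline the argument, which is common to the three theorems. We start from a compatible structure $J_0$ and a non-zero closed $J_0$-anti-invariant form $\eta$. We call $\int u^*\eta$ the {\it flux} of a curve $u$. All $J_0$-curves have flux zero. Because $\eta$ is closed, the flux is a topological quantity, and its values on curves of energy at most $A$ omit an interval $(0,\delta]$, also for structures near $J_0$.

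Next we take a function $\chi$ of mean zero and find a compatible structure for which the flux of a curve equals $t\int u^*(\chi\omega)$, with $t>0$ as small as we wish. A ball of radius $r$ has volume of order $r^4$, while a curve through its centre has area of order at least $r^2$ inside it. We can therefore choose $\chi$ to have positive integral over every curve of area at most $A$ through a given point. The flux of such a curve would lie in the omitted interval.

\subsection{Construction of the magnetic form $\eta$} \label{construct}

We use the notation of section \ref{frames}. Fix a smooth positive function $w=w(\rho)$ with $w=1$ for $\rho\leq1/4$ and $w=\rho$ for $\rho\geq1/2$. Let $J_0$ be the almost complex structure whose $(1,0)$-forms are spanned by
\[
\theta_1=d\rho+iw\,\alpha,\qquad \theta_2=\rho\,\psi+iw\,\beta .
\]
Define
\[
f(\rho)=\exp\left(-\int_0^\rho\frac{\tau\,d\tau}{w(\tau)^2}\right),\qquad
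\eta=\pi^*\sigma+d\big((f-1)\psi\big).
\]

\begin{lemma} \label{l-eta}
Both $J_0$ and $\eta$ are smooth on $T^*M$, and $J_0$ is admissible for $U_1$. The form $\eta$ is closed, nowhere zero and $J_0$-anti-invariant. For $\rho\geq1/2$ we have $f=C/\rho$ with a constant $C>0$.
\end{lemma}

{\bf Proof} The forms $\theta_1,\theta_2$ have the same span as the smooth forms $Dp_j+iw\,e^j$, $j=1,2$, so $J_0$ is smooth. It is compatible with $\omega_0$ because
\[
\omega_0=\frac{i}{2w}\left(\theta_1\wedge\overline\theta_1+\theta_2\wedge\overline\theta_2\right),
\]
and the same formula holds across the zero section with $Dp_j+iw\,e^j$ in place of $\theta_j$. For $\rho\geq1/2$ we have $\theta_1=\rho\,(ds+i\alpha)$ and $\theta_2=\rho\,(\psi+i\beta)$. Hence $J_0$ is admissible.

Near the zero section $f=e^{-\rho^2/2}$. Thus $(f-1)\psi$ is the product of the smooth function $(f-1)/\rho^2$ and the smooth form $\rho^2\psi$, and $\eta$ is smooth and closed. Off the zero section, (\ref{e-structure}) and the equation $f'=-\rho f/w^2$ give
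\[
\eta=d(f\psi)=-\frac{f}{w^2}\left(\rho\,d\rho\wedge\psi-w^2\alpha\wedge\beta\right)=-\frac{f}{w^2}\,\mathrm{Re}\,(\theta_1\wedge\theta_2).
\]
So $\eta$ is anti-invariant and non-zero there. Along the zero section it is anti-invariant by continuity, and it is non-zero because it restricts to $\sigma$. Finally, $f'=-f/\rho$ for $\rho\geq1/2$. $\square$ \\

{\bf Remark} The sign of the curvature is used here. For the round sphere the corresponding function $f$ grows linearly, and for a flat torus the corresponding form vanishes. \\

\subsection{Computation of the flux} \label{flux}

\begin{lemma} \label{l-flux}
Let $J$ be an admissible structure on $T^*M$ that equals $J_0$ outside a compact set, and let $u:S\to T^*M$ be a $J$-curve. Then $u^*\eta$ has compact support and
\[
\int_S u^*\eta\in2\pi\Z .
\]
\end{lemma}

{\bf Proof} The support is compact because $u$ is proper and $\eta$ vanishes on $J_0$-complex lines. Remove small open disks about the punctures to obtain a compact surface $S'$ that contains this support and whose boundary is mapped into $\{\rho>1\}$. Since $\omega_0$ is exact, every component of $S'$ has boundary. An oriented circle bundle over $S'$ is therefore trivial, and $\pi\circ u$ lifts to a map $v:S'\to S^*M$. By (\ref{e-structure}) and Stokes' theorem,
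\[
\int_S u^*\eta=\left(\int_{\partial S'}v^*\psi-\int_{\partial S'}u^*\psi\right)+\int_{\partial S'}u^*(f\psi).
\]
On $\partial S'$, the map $v$ and the radial projection of $u$ are two lifts of $\pi\circ u$ to $S^*M$. They differ by a map $\partial S'\to\R/2\pi\Z$, so the term in parentheses lies in $2\pi\Z$.

Now shrink the disks. The projections of the boundary loops to $S^*M$ converge in $C^1$, while $f=C/\rho$ tends to zero uniformly on these loops. The last integral thus tends to zero. The left side does not change, and $2\pi\Z$ is closed. $\square$

\subsection{Deformation of the almost complex structure} \label{deform}

In this section $(W,\omega)$ is any symplectic four-manifold without boundary, $J_0$ is a compatible structure, $\eta$ is a $J_0$-anti-invariant form, and $x$ is a point with $\eta_x\neq0$. Choose Darboux coordinates centred at $x$ in which $J_0$ is standard at $x$. Let $B=B_{r_0}$ be a coordinate ball with compact closure, so small that at all points of $\overline B$:
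\begin{itemize}
\item[a)] $\eta\neq0$;
\item[b)] on each $J_0$-complex line, $\omega$ is at least $3/4$ of the Euclidean area form.
\end{itemize}

\begin{prop} \label{p-deform}
Let $A,\delta>0$. There are a number $\delta_0>0$ and an $\omega$-compatible structure $J$ with the following properties. The structure $J$ is as $C^0$-close to $J_0$ as we wish, equals $J_0$ outside a compact subset of $B$, and is integrable near $x$. Moreover, let $u:S\to W$ be a $J$-holomorphic map from a Riemann surface without boundary, non-constant on each component, such that
\[
u^{-1}(\overline B) \text{ is compact},\qquad x\in u(S),\qquad \int_{u^{-1}(B)}u^*\omega\leq A .
\]
Then $u^*\eta$ vanishes outside $u^{-1}(B)$, and
\[
\delta_0\leq\int_S u^*\eta\leq\delta .
\]
\end{prop}

{\bf Proof} We first construct the function $\chi$. Fix a non-zero $\chi_-\in C_c^\infty(B)$ with $0\leq\chi_-\leq1$. For $0<r<r_0/2$ put $K=2(A+1)/r^2$, and choose $\chi_+\in C_c^\infty(B_{2r})$ with $0\leq\chi_+\leq K$ and $\chi_+=K$ on $\overline B_r$. Then $\int\chi_+\omega^2=O(r^2)$. Fix $r$ so small that this integral is less than $\int\chi_-\omega^2$. There is then $\kappa\in(0,1)$ such that
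\[
\chi=\chi_+-\kappa\chi_-\qquad\text{satisfies}\qquad\int_B\chi\,\omega^2=0 .
\]

It follows that $\chi\,\omega^2$ is the differential of a three-form with compact support in $B$. Wedge product with $\omega$ is an isomorphism from one-forms to three-forms. So this three-form is $\mu\wedge\omega$, for a one-form $\mu$ with compact support in $B$, and
\[
(d\mu-\chi\,\omega)\wedge\omega=0 .
\]
By Lemma \ref{l-linear}, there are compatible structures $J_t$ whose complex lines annihilate
\[
\eta_t=\eta+t\,(d\mu-\chi\,\omega).
\]
Fix $t>0$ so small that $t(KA+1)\leq\delta$ and that $J_t$ is as close to $J_0$ as required. By b), we may also assume that $\omega$ is at least $2/3$ of the Euclidean area form on $J_t$-complex lines over $\overline B$.

To obtain integrability near $x$, regard $J_t|_B$ as a matrix-valued function. Compose it with a smooth map $B\to B$ that is $C^0$-close to the identity, equals the identity outside a compact set, and is constant near $x$. As $\omega$ has constant coefficients, the result $J$ is still compatible. It is constant near $x$ and arbitrarily $C^0$-close to $J_t$. We may therefore assume that Lemma \ref{l-area} applies to $J$ and that
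\begin{equation} \label{e-error}
|\eta_t(v,Jv)|\leq\frac{t}{2A}\,\omega(v,Jv)\qquad\text{for all } v\in TB .
\end{equation}

Let $u$ be as in the statement. Outside $B$ we have $J=J_0$ and $\eta_t=\eta$, so $u^*\eta$ and $u^*\eta_t$ vanish outside $u^{-1}(B)$. The form $u^*\mu$ has compact support, so Stokes' theorem gives
\begin{equation} \label{e-identity}
\int_S u^*\eta=t\int_S u^*(\chi\,\omega)+\int_S u^*\eta_t .
\end{equation}
By (\ref{e-error}), the last integral has absolute value at most $t/2$. The restriction $u:u^{-1}(B)\to B$ is proper, and $u^*\omega\geq0$. Hence Lemma \ref{l-area} gives
\[
1=K\,\frac{r^2}{2}-A\ \leq\ \int_S u^*(\chi\,\omega)\ \leq\ KA .
\]
Substituting in (\ref{e-identity}), we find $t/2\leq\int_S u^*\eta\leq t(KA+1)\leq\delta$. We take $\delta_0=t/2$. $\square$

\subsection{Proof of Theorem \ref{t-main}} \label{proof-main}

Any disk bundle over $M$, for any metric, contains a fibrewise rescaled copy of any other. By monotonicity and scaling, the finiteness of $\calt_k(U_R)$ depends neither on the metric nor on $R$.

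Suppose that $M$ is orientable of genus at least two. We may take a hyperbolic metric and $R=1$. Let $J_0$ and $\eta$ be as in Lemma \ref{l-eta}. Let $x$ be any interior point of $U_1$, and choose the ball $B$ of section \ref{deform} with closure in the interior of $U_1$. Given $A>0$, apply Proposition \ref{p-deform} with $W=T^*M$ and $\delta=1$. The resulting structure $J$ is admissible.

If a $J$-curve $u$ with $E(u)\leq A$ passed through $x$, then (\ref{e-energy}) and Proposition \ref{p-deform} would give
\[
0<\int_S u^*\eta\leq1,
\]
contradicting Lemma \ref{l-flux}. Thus $\calt_1(U_1)\geq A$. Since $A$ is arbitrary, all the capacities are infinite.

Every other closed surface has a Lagrangian embedding in a closed symplectic manifold with $b_2^+=1$. The sphere and the torus embed in $S^2\times S^2$, as the antidiagonal and as the product of the equators. The connected sum of $m+1$ real projective planes is the real locus of the blow-up of $\C P^2$ at $m$ real points; it is Lagrangian for any K\"ahler form that is odd under conjugation. By the Lagrangian neighbourhood theorem, $U_R$ embeds in the same manifold for small $R$. Theorem \ref{t-beiner} c) and monotonicity complete the proof. $\square$ \\

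{\bf Remark} The structure $J$ above is integrable near $x$. So the same proof shows that the capacities $\widetilde{\mathfrak g}_k$ of McDuff and Siegel \cite{ms}, which are defined by rational curves with a tangency condition at one point, are infinite for these cotangent bundles. \\

\subsection{Proofs of Theorems \ref{t-closed} and \ref{t-affine}} \label{proof-kahler}

On a closed manifold, the next lemma replaces Lemma \ref{l-flux}. By an {\it integral cycle} we mean a two-dimensional integer rectifiable current of finite mass and without boundary. Such a current represents an integral homology class \cite[4.4.1]{federer}. A smooth map from a closed oriented surface defines an integral cycle whose mass is at most the area of the map.

\begin{lemma} \label{l-gap}
Let $\eta$ be a closed two-form on a closed Riemannian manifold $W$, and let $A>0$. There is $\delta>0$ such that no integral cycle $T$ of mass at most $2A$ has $T(\eta)\in(0,\delta]$.
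\end{lemma}

{\bf Proof} Pairing with closed forms that represent a basis of $H^2(W;\R)$ shows that the classes of these cycles form a bounded subset of $H_2(W;\R)$. They lie in the integral lattice, so there are finitely many of them. Hence $T(\eta)$ takes finitely many values. $\square$ \\

{\bf Proof of Theorem \ref{t-closed}} Let $J_0$ and $\eta$ be the given structure and form, and choose $x$ with $\eta_x\neq0$. Use the metric $\omega(\cdot,J_0\cdot)$. Given $A$, take $\delta$ from Lemma \ref{l-gap} and then $J$ from Proposition \ref{p-deform}. We choose $J$ so close to $J_0$ that the area form is at most $2\omega$ on $J$-complex lines. A $J$-curve through $x$ of energy at most $A$ would define an integral cycle of mass at most $2A$ with flux in $(0,\delta]$. There is no such cycle, so $\calt_1(W)\geq A$ for every $A$.

For a K\"ahler surface, $b_2^+=2h^{2,0}+1$. If $b_2^+>1$, the real part of a non-zero holomorphic two-form is closed and anti-invariant, and the first part applies. If $b_2^+=1$, we use Theorem \ref{t-beiner} c). $\square$ \\

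For affine surfaces we need three classical results.
\begin{itemize}
\item[a)] {\it The \L ojasiewicz inequality} \cite{loj}. If $h\geq0$ is a real-analytic function on a closed real-analytic Riemannian manifold, there are $c>0$ and $\theta\in(0,1)$ such that $|\nabla h|\geq c\,h^\theta$ near $\{h=0\}$.
\item[b)] {\it Federer--Fleming compactness} \cite[Theorem 27.3]{simon}. If a sequence of integer rectifiable currents has locally bounded masses and boundary masses, then a subsequence converges weakly to an integer rectifiable current.
\item[c)] {\it The Skoda--El Mir theorem} \cite[Theorem III.2.3]{demailly2}. Let $D$ be a proper analytic subset of a complex manifold. If a closed positive current on the complement of $D$ has finite mass near $D$, then its extension by zero is closed.
\end{itemize}

{\bf Proof of Theorem \ref{t-affine}} Let $J_0$ be the complex structure of $Z$ and let $D=Z\setminus V$. On $V$ put
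\[
\varphi=\log(1+|z|^2),\qquad\lambda=-d\varphi\circ J_0,\qquad\omega=d\lambda .
\]
Then $\omega$ extends to $Z$ as a positive multiple of the Fubini--Study form, and the Liouville vector field is the gradient $\nabla\varphi$ for the corresponding K\"ahler metric. If $Z$ has no non-zero holomorphic two-form, then $b_2^+(Z)=1$, and $X_V\subset Z$ has finite capacities by Theorem \ref{t-beiner} c). From now on let $\eta$ be the real part of a non-zero holomorphic two-form on $Z$, and suppose that $\calt_1(X_V)$ is finite.

We first bound the capacities of all sublevel sets of $\varphi$. The function $h=e^{-\varphi}$ extends to a real-analytic function on $Z$ with zero set $D$. By a), there is $a_0$ such that
\[
d\varphi(\nabla\varphi)=\frac{|\nabla h|^2}{h^2}\geq c^2e^{2(1-\theta)\varphi}\qquad\text{on }\{\varphi\geq a_0\}.
\]
Recall that $X_V=\{\varphi\leq a\}$ with $a$ large, say $a\geq a_0$. The reciprocal of the right side is integrable in $\varphi$ over $[a,\infty)$. Hence there is a time $\tau$ in which the backward Liouville flow carries all of $V$ into $X_V$. Every compact domain in $V$ thus embeds symplectically in $(X_V,e^\tau\omega)$. Fix $A>e^\tau\calt_1(X_V)$.

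Choose $x\in V$ with $\eta_x\neq0$, and a ball $B$ as in section \ref{deform} with $\overline B\subset V$. Take $\delta$ from Lemma \ref{l-gap} for $Z$, and then $J$ and $\delta_0$ from Proposition \ref{p-deform}. As before, we arrange that the area form is at most $2\omega$ on $J$-complex lines.

For each large integer $j$, a small perturbation of $\{\varphi\leq j+1\}$ is a Liouville domain $X_j\subset V$ with nondegenerate boundary. Choose an admissible structure on $\widehat X_j$ that equals $J$ on $\{\varphi\leq j\}$. Since $\calt_1(X_j)<A$, this structure has a curve $u_j$ through $x$ of energy at most $A$. Let $T_j$ be the current of integration over the part of $u_j$ that lies in $\{\varphi<j\}$. By (\ref{e-energy}) it has mass at most $2A$, and it has no boundary in $\{\varphi<j\}$. Proposition \ref{p-deform} applies to this part of $u_j$. It shows that
\begin{equation} \label{e-currents}
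\delta_0\leq T_j(g\eta)\leq\delta
\end{equation}
for every $g\in C_c^\infty(V)$ that equals $1$ on $\overline B$.

By b) and a diagonal argument, a subsequence of the $T_j$ converges in $V$ to an integer rectifiable current $T$. It has mass at most $2A$ and no boundary in $V$. On $V\setminus\overline B$ the $T_j$ are positive $(1,1)$-currents for $J_0$, hence so is $T$. By c), the extension of $T$ by zero across $D$ is closed, so it is an integral cycle in $Z$.

The bounds (\ref{e-currents}) pass to $T$. Letting $g$ increase to $1$ on $V$ and using that $T$ has finite mass, we obtain $\delta_0\leq T(\eta)\leq\delta$. This contradicts the choice of $\delta$. $\square$

\subsection{Proof of Proposition \ref{p-fibre}} \label{proof-fibre}

Let $b:M'\to M$ be the real blow-up of $M$ at $q$. The surface $M'=M\#\R P^2$ is closed and non-orientable. The map $b$ is smooth, and it is a diffeomorphism over $M\setminus\{q\}$. Therefore
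\[
(y,p)\longmapsto\big(b^{-1}(y),\,p\circ db\big)
\]
is a symplectic embedding of $U_R\setminus T_q^*M$ in $T^*M'$. Since $db$ is bounded on the compact surface $M'$, the image lies in a disk bundle of finite radius. That bundle has finite capacities by Theorem \ref{t-main}, and the proposition follows by monotonicity. $\square$

\begin{thebibliography}{99}

\bibitem{problems} B. Albach, J.-F. Barraud, M. Bialy, J. Bimmermann et al., Open problems in billiards and quantitative symplectic geometry, arXiv:2602.12896.

\bibitem{beiner1} G. Beiner, Infinite ECH capacities and Anosov flows, arXiv:2606.28316.

\bibitem{beiner2} G. Beiner, The ECH and alternative ECH capacities of closed symplectic 4-manifolds, arXiv:2608.19042.

\bibitem{bps} P. Biran, L. Polterovich and D. Salamon, Propagation in Hamiltonian dynamics and relative symplectic homology, {\it Duke Math. J.} {\bf 119} (2003), 65--118.

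\bibitem{demailly1} J.-P. Demailly, A numerical criterion for very ample line bundles, {\it J. Differential Geom.} {\bf 37} (1993), 323--374.

\bibitem{demailly2} J.-P. Demailly, {\it Complex analytic and differential geometry}, Institut Fourier, Grenoble, 2012.

\bibitem{donaldson1} S. K. Donaldson, Moment maps in differential geometry, {\it Surv. Differ. Geom.} {\bf 8} (2003), 171--189.

\bibitem{donaldson2} S. K. Donaldson, Two-forms on four-manifolds and elliptic equations, in {\it Inspired by S. S. Chern}, World Scientific, 2006, 153--172.

\bibitem{federer} H. Federer, {\it Geometric measure theory}, Springer, 1969.

\bibitem{hutchings} M. Hutchings, An elementary alternative to ECH capacities, {\it Proc. Natl. Acad. Sci. USA} {\bf 119} (2022), e2203090119.

\bibitem{lee} J. Lee, Family Gromov--Witten invariants for K\"ahler surfaces, {\it Duke Math. J.} {\bf 123} (2004), 209--233.

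\bibitem{leeparker} J. Lee and T. H. Parker, A structure theorem for the Gromov--Witten invariants of K\"ahler surfaces, {\it J. Differential Geom.} {\bf 77} (2007), 483--513.

\bibitem{loj} S. \L ojasiewicz, {\it Ensembles semi-analytiques}, IH\'ES, 1965.

\bibitem{ms} D. McDuff and K. Siegel, Symplectic capacities, unperturbed curves and convex toric domains, {\it Geom. Topol.} {\bf 28} (2024), 1213--1285.

\bibitem{niche} C. J. Niche, Non-contractible periodic orbits of Hamiltonian flows on twisted cotangent bundles, arXiv:math/0312074.

\bibitem{seidel} P. Seidel, A biased view of symplectic cohomology, in {\it Current developments in mathematics 2006}, International Press, 2008, 211--253.

\bibitem{simon} L. Simon, {\it Lectures on geometric measure theory}, Australian National University, 1983.

\end{thebibliography}

\end{document}
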